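\documentclass[twocolumn,nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Multi-center Newton-Cartan geometries, energy bounds and real thermal ensembles in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact solutions of three-dimensional Galilean Anti-de Sitter gravity with any number $N$ of moving and spinning centers. They depend on $8N-4$ parameters and reduce, for $N=1$, to the recently found dressed Newton-Cartan geometries. For spinless centers the $N$-body problem is linearized exactly, at arbitrary velocities. We also prove a positive energy theorem: if the sources obey a Galilean dominant energy condition and the total conical deficit or excess is below $2\pi$, the energy bounds the angular momentum, and the rest mass measured from the vacuum bounds the spin. Both bounds are sharp. As a consequence, the spinless $N$-center geometries admit a Gibbs ensemble, whose classical partition function is obtained in closed form. Its entropy and temperature are real and require no Euclidean continuation.
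\end{abstract}

\maketitle

\textit{Introduction---}In Newton's theory the fields of several bodies simply add up, and their kinetic energy is evidently positive. Both matters become difficult once gravity is described by geometry. Exact many-body solutions of Einstein's equations are rare, and the sign of the total energy was only settled by the positive energy theorem \cite{SchoenYau,Witten}. That theorem also selects the physical values of the integration constants of a vacuum solution: the Schwarzschild metric exists for any mass, but a negative mass admits no regular interior made of reasonable matter. Is there such a selection rule when spacetime is not Lorentzian?

Three dimensions offer useful relativistic precedents. Without a cosmological constant, static particles produce a flat metric with several conical points \cite{DJH}, and moving particles can be treated with multivalued conformal maps, which are explicit for two bodies and in the quasi-static regime \cite{BCV}. In Anti-de Sitter (AdS) space a single cone is again elementary \cite{DJ}, whereas several rigidly rotating ones already lead to a Liouville problem with accessory parameters \cite{HPR}. An energy theorem for both cases was obtained from Wilson loops in \cite{MenottiSeminara}.

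The non-relativistic counterpart is Galilean AdS$_3$ gravity, the Chern-Simons theory of the doubly extended Newton-Hooke algebra \cite{PS2} (see also \cite{PS1,BergshoeffRosseel,HLO}), in which particles have been described through their holonomies \cite{PS1,PS2}. Avil\'es, Fuentealba, Hidalgo and Rodr\'iguez \cite{AFHR1} recently found a family of explicit solutions with one center, the dressed Newton-Cartan geometries. These carry energy $\cE$, angular momentum $\cJ$, rest mass $\cM$ and spin $\cS$, with $|\cS|\leq\ell\cM$. Their asymptotic symmetries, and a Cardy-like formula for the entropy of their Euclidean continuation, were given in \cite{AFHR2}. As noted in \cite{AFHR1}, no bound relates $\cE$ to $\cJ$ within this family, and the thermal quantities cease to be well defined when expressed in terms of the real charges.

In this letter, we extend the family to any number of centers and address both points. We prove that a dressed geometry generated by sources that obey a Galilean dominant energy condition, with conical deficit or excess below $2\pi$, satisfies
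\begin{equation}\label{eq:bounds}
\sigma\cE\geq|\cJ|\,,\qquad \sigma\ell\,(\cM-\cM_{\text{NC}})\geq|\cS|\,,
\end{equation}
where $\cM_{\text{NC}}$ is the rest mass of the vacuum and $\sigma=\pm1$ is the sign of the matter coupling. No symmetry is assumed. We then compute the phase space volume of the spinless $N$-center solutions that share a given exterior, which yields a real entropy and a positive temperature. Our main tools are hypergeometric periods and their Hermitian form, which we borrow from Deligne and Mostow \cite{DeligneMostow} and Thurston \cite{Thurston}.
\newline

\textit{Galilean AdS$_3$ gravity---}We follow the conventions of \cite{AFHR1}. The gauge field
\begin{equation}
\cA=\tau H+e^aP_a+\omega J+\omega^aG_a+mM+sS
\end{equation}
takes values in the algebra
\begin{align}
[J,P_a]&=\epsilon_{ab}P_b\,, & [J,G_a]&=\epsilon_{ab}G_b\,,\nonumber\\
[H,G_a]&=\epsilon_{ab}P_b\,, & [H,P_a]&=\ell^{-2}\epsilon_{ab}G_b\,,\nonumber\\
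[G_a,G_b]&=-\epsilon_{ab}S\,, & [P_a,P_b]&=-\ell^{-2}\epsilon_{ab}S\,,\nonumber\\
[G_a,P_b]&=-\epsilon_{ab}M\,.
\end{align}
The action is $\frac{k}{4\pi}\int\langle\cA\, d\cA+\frac23\cA^3\rangle$, with $k>0$, $\langle J,M\rangle=\langle H,S\rangle=1$ and $\langle G_a,P_b\rangle=-\delta_{ab}$. A flat connection defines a Newton-Cartan geometry, with clock form $\tau$ and spatial metric $\delta_{ab}e^ae^b$, provided it is non-degenerate, $\tau\wedge e^1\wedge e^2\neq0$.

The algebra is a sum of two Nappi-Witten algebras \cite{NappiWitten,PS2}. Accordingly, we set $e=e^1+ie^2$, $b=\omega^1+i\omega^2$ and
\begin{equation}
\vartheta^\pm=\omega\pm\frac{\tau}{\ell}\,,\quad z^\pm=b\pm\frac{e}{\ell}\,,\quad c^\pm=s\pm\frac{m}{\ell}\,.
\end{equation}
The label $\pm$ is omitted when one copy is discussed. With $z=z^1+iz^2$ and $D=d+i\vartheta$, the field equations read
\begin{equation}\label{eq:eom}
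d\vartheta=0\,,\qquad Dz=0\,,\qquad dc=z^1\wedge z^2\,.
\end{equation}
Their gauge symmetries are $c\to c+d\chi$, the rotations $(\vartheta,z)\to(\vartheta+d\psi,e^{-i\psi}z)$, and the shifts
\begin{equation}\label{eq:shift}
z\to z+Dw\,,\quad c\to c+\im\left[\bar w\left(z+\tfrac12Dw\right)\right],
\end{equation}
where $w$ is a complex function.

On an annular region with angle $\phi$, the general solution is found as follows. A rotation sets $\vartheta=p\,d\phi$, with $p$ constant. Then $z=e^{-ip\phi}dX$, where $X(\phi+2\pi)=e^{2\pi ip}X(\phi)+C$ for some constant $C$. If $p$ is not an integer, adding a constant to $X$ makes $C$ vanish. The function $w=e^{-ip\phi}X$ is then single-valued and $z=Dw$. After a shift by $-w$ the form $c$ is closed, and we reach
\begin{equation}\label{eq:normal}
\vartheta=p\,d\phi\,,\qquad z=0\,,\qquad c=q\,d\phi\,,
\end{equation}
with the invariant
\begin{equation}\label{eq:q}
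2\pi q=\oint\left[c-\tfrac12\im(\bar wDw)\right].
\end{equation}
A rotation with winding changes $p$ by an integer. We always refer $p$ to the polar frame, so that $\oint\vartheta=2\pi\nu$ in a Cartesian frame corresponds to $p=1+\nu$.

In these variables, the solution of \cite{AFHR1} with parameters $(g,a,A,B)$ is
\begin{align}
\vartheta^\pm&=p_\pm(d\phi\pm dt)\,,\qquad z^\pm=\frac{u\pm1}{\ell}\,Dr\,,\nonumber\\
c^\pm&=\frac{(u\pm1)^2r^2}{2\ell^2}\,\vartheta^\pm+q_\pm(d\phi\pm dt)\,,
\end{align}
where $\alpha=\sqrt{1-a^2/\ell^2}$, $u=a/[\ell(1+\alpha)]$ and
\begin{align}
p_\pm&=\tfrac{g}{2}(1+\alpha)(1\pm u)\,,\nonumber\\
q_\pm&=\tfrac{g}{2}\left[(2-\alpha)A\pm(2+\alpha)uB\right].
\end{align}
We take $g>0$ and include the limit $a\to0$ at fixed $aB$. The charges computed in \cite{AFHR1,AFHR2} become
\begin{equation}\label{eq:charges}
\ell\cM\pm\cS=\frac{k\ell}{2}\,p_\pm^2\,,\qquad \cE\pm\cJ=k\ell\,p_\pm q_\pm\,,
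\end{equation}
and the vacuum has $p_\pm=1$, $q_\pm=0$ and $\cM_{\text{NC}}=k/2$. Hence the exterior of any isolated system with positive non-integer $p_\pm$ is gauge equivalent to a dressed Newton-Cartan geometry, and we assign to it the charges \eqref{eq:charges}.
\newline

\textit{Multi-center Newton-Cartan geometries---}Let $T$ be a time coordinate and $\zeta$ a complex spatial coordinate. We remove $N$ worldlines $\zeta=\zeta_j(T)$ and define
\begin{equation}
f=\prod_{j=1}^N(\zeta-\zeta_j)^{\nu_j}\,,\qquad \phi_j=\arg(\zeta-\zeta_j)\,.
\end{equation}
The constants $\nu_j$ and their sum $\nu$ are taken to be non-integer and larger than $-1$, and $p=1+\nu$. The origin is chosen so that $\sum_j\nu_j\zeta_j=0$. We start with spinless centers, meaning that the clock form is exact:
\begin{equation}\label{eq:moving}
\tau=dT\,,\qquad e=|f|\,d\zeta\,,\qquad \omega=\sum_j\nu_j\,d\phi_j\,.
\end{equation}
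These fields are non-degenerate. They extend to a solution of the theory if and only if
\begin{equation}\label{eq:Nbody}
\ddot\zeta_j+\frac{\zeta_j}{p\,\ell^2}+\sum_{i\neq j}\nu_i\,\frac{(\dot\zeta_j-\dot\zeta_i)^2}{\zeta_j-\zeta_i}=0\,.
\end{equation}

To show this, note that $d\vartheta^\pm=0$ holds, and that $Dz^\pm=0$ is equivalent to
\begin{align}
de+i\omega\wedge e+i\tau\wedge b&=0\,,\nonumber\\
db+i\omega\wedge b+i\ell^{-2}\tau\wedge e&=0\,.\label{eq:eb}
\end{align}
Since $\omega=d\arg f$, the first equation gives
\begin{equation}
b=i|f|\Big(\frac{\dot f}{f}\,d\zeta+W\,dT\Big)\,,
\end{equation}
with $W$ an arbitrary single-valued function. The second one requires $W$ to be holomorphic away from the centers, with
\begin{equation}\label{eq:W}
\partial_\zeta(fW)=\ddot f+f/\ell^2\,.
\end{equation}
Expand the right-hand side around $\zeta_j$, or around infinity, and integrate it term by term. An integration constant would make $W$ multivalued. Thus $W$ has at most simple poles and grows at most linearly, so it is rational. Dividing \eqref{eq:W} by $f$ gives
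\begin{align}
\partial_\zeta W+\sum_j\frac{\nu_jW}{\zeta-\zeta_j}={}&\frac{1}{\ell^2}+\Big(\sum_j\frac{\nu_j\dot\zeta_j}{\zeta-\zeta_j}\Big)^2\nonumber\\
&-\sum_j\Big[\frac{\nu_j\dot\zeta_j^2}{(\zeta-\zeta_j)^2}+\frac{\nu_j\ddot\zeta_j}{\zeta-\zeta_j}\Big].
\end{align}
The double poles and the value at infinity fix
\begin{equation}
W=\frac{\zeta}{p\,\ell^2}+\sum_j\frac{\nu_j\dot\zeta_j^2}{\zeta-\zeta_j}+W_0(T)\,.
\end{equation}
The only remaining conditions come from the simple poles, and they equate the left-hand side of \eqref{eq:Nbody} to $-W_0$. Multiplying by $\nu_j$ and summing over $j$ gives $W_0=0$. Finally, $z^1\wedge z^2$ is closed whenever $Dz=0$, and it is exact because the spacetime retracts onto $N$ circles. The fields $m$ and $s$ thus follow by quadrature, with $2N$ free periods, which we parametrize by the invariants $q_j^\pm$ of the centers. This proves the claim.

The system \eqref{eq:Nbody} can be linearized. For any solution of $Dz=0$ on a time slice, write $\vartheta=d\theta$ and define the periods
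\begin{equation}
Z_j=\int_{\zeta_j}^{\zeta_{j+1}}e^{i\theta}z\,,\qquad j=1,\dots,N-1\,,
\end{equation}
along non-crossing arcs. The integrals are regularized, as usual, by the Pochhammer loop around the two end points. Since $e^{i\theta}$ is single-valued on this loop, the periods are invariant under shifts. Conversely, if they all vanish, one additive constant in $X$ removes $C$ at every center, and $z=Dw$ globally.

Let $Y_j=\int f\,d\zeta$ be the periods of $e$. Equation \eqref{eq:W} gives at once
\begin{equation}\label{eq:osc}
\ddot Y_j+Y_j/\ell^2=0\,.
\end{equation}
The $Y_j$ are local coordinates on the space of relative positions \cite{DeligneMostow}. Indeed, $\delta Y=0$ implies $\delta f=\partial_\zeta(fQ)$ with $Q$ single-valued and holomorphic. The expansion used for $W$ shows that $Q$ is bounded, hence constant, so the variation is a common translation. Therefore \eqref{eq:osc} solves \eqref{eq:Nbody} for all initial data, as long as the $\zeta_j$ stay finite and distinct. The velocity-dependent term in \eqref{eq:Nbody} is that of the flat Lauricella connection \cite{CHL}.

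Spin is included by giving different exponents $\nu_j^\pm$ to the two copies. We keep the $\zeta_j$ fixed, build $f$ from the $\nu_j^+$, and set
\begin{align}
\vartheta^+&=\sum_j\nu_j^+d\phi_j\,, & z^+&=\frac{2}{\ell}|f|\,d\zeta\,,\nonumber\\
\vartheta^-&=\sum_j\nu_j^-d\phi_j-\frac{2}{\ell}dT\,, & z^-&=e^{2iT/\ell}\,\eta\,,\label{eq:spinning}
\end{align}
where $\eta$ is a time-independent spatial one-form obeying $d\eta+i\sum_j\nu_j^-d\phi_j\wedge\eta=0$. The first two equations in \eqref{eq:eom} hold by inspection, and $c^\pm$ follow as before. The Galilean structures are
\begin{align}
\tau&=dT+\frac{\ell}{2}\sum_j(\nu_j^+-\nu_j^-)\,d\phi_j\,,\nonumber\\
e&=|f|\,d\zeta-\frac{\ell}{2}\,e^{2iT/\ell}\eta\,.
\end{align}
For $\eta=0$ this is a stationary non-degenerate solution, for any positions and any exponents. It describes a rigid rotation with frequency $1/\ell$, at which the centrifugal force cancels the cosmological attraction, and it is a closed-form Galilean analogue of the solutions of \cite{HPR}.

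The form $\eta$ sets the centers in relative motion. Its $N-1$ periods are arbitrary. For non-integer $\nu_j^-$ and $\sum_j\nu^-_j$, the normal form \eqref{eq:normal} allows us to take $\eta=0$ near the centers and near infinity. Sufficiently small periods then give $\ell|\eta|<2|f|$ everywhere, so the geometry is non-degenerate at all times. The data $(\nu_j^\pm,q_j^\pm,Z^\pm)$ amount to
\begin{equation}
4N+4(N-1)=8N-4
\end{equation}
real parameters, two of which are the overall phases of $Z^\pm$. Since these data determine a flat connection up to gauge transformations, \eqref{eq:spinning} fills an open subset of the whole $N$-center solution space.

To find the total charges, choose a gauge in which $z$ vanishes near the centers and near infinity. Integrating \eqref{eq:eom} over a slice gives $p=1+\sum_j\nu_j$ and
\begin{equation}\label{eq:h}
2\pi\Big(q-\sum_jq_j\Big)=h(Z)\equiv\frac{1}{2i}\int\bar z\wedge z\,.
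\end{equation}
The left-hand side is gauge invariant, so $h$ is a Hermitian form in the periods. No metric enters its definition, so its coefficients stay constant when the centers move. Thus the dressing constants $A$ and $B$ of the exterior are determined by the interior. For the solution \eqref{eq:moving} one has $Z^\pm=i\dot Y\pm Y/\ell$, and if $q_j^\pm=0$,
\begin{equation}\label{eq:E}
\cE=\frac{k\ell p}{2\pi}\left[h(\dot Y)+\ell^{-2}h(Y)\right].
\end{equation}
In the case of two centers \cite{fn:beta},
\begin{equation}\label{eq:h2}
h(Z)=\frac{|Z|^2}{\cot\pi\nu_1+\cot\pi\nu_2}\,.
\end{equation}
As a check, for small $\nu_j$ the quantity $\cE/\ell$ reduces to the Newtonian energy of relative motion of two masses $k\nu_j$ in a harmonic trap.
\newline

\textit{Energy bounds---}We now allow for arbitrary smooth matter. On a slice oriented by $e^1\wedge e^2\neq0$, with complex coordinate $\zeta=x+iy$ and $d^2\zeta=dx\wedge dy$, the constraints become
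\begin{equation}
d\vartheta=\rho\,d^2\zeta\,,\quad Dz=\kappa\,d^2\zeta\,,\quad dc-z^1\wedge z^2=\varepsilon\,d^2\zeta\,.
\end{equation}
Up to a common factor $2\pi\sigma/k$, the sources $\rho^\pm$ combine the densities of mass and spin, $\kappa^\pm$ those of momentum and boost charge, and $\varepsilon^\pm$ those of energy and angular momentum. For $\sigma=-1$ a positive mass produces a conical deficit, as in \cite{DJH}, which lowers $\cM$ in the normalization of \cite{AFHR1}. For $\sigma=+1$ it produces an excess and raises $\cM$. We treat both signs.

Under the shift \eqref{eq:shift}, $\varepsilon$ is mapped to
\begin{equation}
\varepsilon_w=\varepsilon+\im(\bar w\kappa)+\tfrac12\rho|w|^2\,.
\end{equation}
We define the Galilean dominant energy condition as the gauge invariant requirement that, in both copies,
\begin{equation}\label{eq:DEC}
\sigma\varepsilon_w\geq0\quad\text{for all }w\in\mathbb{C}\,.
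\end{equation}
It implies that $\sigma\rho\geq0$, and that $\kappa$ vanishes wherever $\rho$ does. For ordinary matter, whose sources are the same in the two copies, it says that the mass density is non-negative and the energy density is at least the kinetic one.

The result is the following. \textit{Consider smooth fields on a slice with the topology of a plane, with sources of compact support obeying \eqref{eq:DEC}, and with $0<p_\pm<2$. Then the exterior has the form \eqref{eq:normal} and its charges obey \eqref{eq:bounds}. Moreover, $\sigma\cE=|\cJ|$ if and only if one of the copies admits a gauge with $z=0$ and $\varepsilon=0$ on the whole slice.}

For $\sigma=-1$, the assumptions on the topology and on $p_\pm$ hold for any regular interior of a dressed geometry with $a^2<\ell^2$. In fact, on a slice of genus $\gamma$ with one end the Poincar\'e-Hopf theorem gives $p=1-2\gamma+\frac{1}{2\pi}\int d\vartheta$, so $p>0$ and $\rho\leq0$ force $\gamma=0$ and $p\leq1$.

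The proof uses a first-order elliptic gauge condition, in the spirit of \cite{Witten}. The map $(\vartheta,z,c)\to(-\vartheta,\bar z,-c)$ reverses the signs of $\sigma$, $q$ and $\nu=\frac{1}{2\pi}\int\rho\,d^2\zeta$. It therefore suffices to consider one copy with $\sigma=+1$, so that $0\leq\nu<1$. Outside a disc we can set $\vartheta=\nu\,d\phi$, $z=0$ and $c=q\,d\phi$, with $\phi=\arg\zeta$, by a gauge transformation that is smooth on the plane. For $\nu>0$ this is \eqref{eq:normal}. For $\nu=0$ both $\rho$ and $\kappa$ vanish identically, so $z$ is pure gauge.

Next, choose a function $\Phi$ such that
\begin{equation}
\partial_{\bar\zeta}\Phi=i\vartheta_{\bar\zeta}\,,\qquad \Phi=-\nu\log|\zeta|+O(1/\zeta)\,.
\end{equation}
It exists because $-\nu\log|\zeta|$ solves the equation outside the disc. Once the logarithm is smoothed inside, the remaining source has compact support and is inverted by the Cauchy kernel. Define
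\begin{equation}
w(\zeta)=-\frac{e^{-\Phi(\zeta)}}{\pi}\int\frac{e^{\Phi(\zeta')}\,z_{\bar\zeta}(\zeta')}{\zeta-\zeta'}\,d^2\zeta'\,.
\end{equation}
Then $(Dw)_{\bar\zeta}=e^{-\Phi}\partial_{\bar\zeta}(e^\Phi w)=-z_{\bar\zeta}$. The shifted field has the form $z+Dw=v\,d\zeta$, and its two-form $z^1\wedge z^2$ equals $|v|^2d^2\zeta$.

Outside the disc, $w$ is $|\zeta|^\nu$ times a holomorphic function of order $1/\zeta$. The shift thus changes the integral of $c$ over a circle of radius $R$ by $O(R^{2\nu-2})$, which tends to zero because $\nu<1$. Stokes' theorem in the new gauge yields
\begin{equation}\label{eq:identity}
2\pi q=\int\left(\varepsilon_w+|v|^2\right)d^2\zeta\;\geq\;0\,,
\end{equation}
with equality exactly when $v=\varepsilon_w=0$. For either sign of the coupling we have shown that $\sigma q_\pm\geq0$ and $\sigma(p_\pm-1)\geq0$. Since $p_\pm>0$, substitution in \eqref{eq:charges} gives \eqref{eq:bounds}. Conversely, $z=\varepsilon=0$ makes $c$ closed on the plane, so that $q=0$. This completes the proof.

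Pointlike centers with $\sigma\nu_j>0$ and $\sigma q_j\geq0$ are covered as well. In the gauge $\vartheta=\nu_jd\phi_j$, $z=0$, $c=q_jd\phi_j$ near each of them, multiply $\vartheta$ and $c$ by a radial function that increases from 0 to 1. The resulting connection is smooth and obeys \eqref{eq:DEC}, and \eqref{eq:identity} does not rely on non-degeneracy. Taking $q_j=0$, we find that $\sigma h$ is positive definite when $|\nu|<1$, in agreement with the known signature of this form \cite{DeligneMostow,CHL}.

None of the inequalities can be improved. The solutions \eqref{eq:spinning} with $\eta=0$ and $q_j^-=0$ have $\cE=\cJ$ for any masses and spins. They also saturate the spin bound when $\nu_j^-=0$. At $\cS=0$, the two-center solutions \eqref{eq:moving} realize every pair $(\cE,\cJ)$ with $\sigma\cE>|\cJ|$, because $Z^+$ and $Z^-$ are independent. The threshold $p=2$ is optimal too. For $\frac12<\nu_1=\nu_2<1$ the form \eqref{eq:h2} is negative, so the energy \eqref{eq:E} is unbounded below although both centers obey the energy condition with $\sigma=+1$.

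The spin bound in \eqref{eq:bounds} is stronger than $|\cS|\leq\ell\cM$ for all masses if $\sigma=+1$, and for $\cM>\cM_{\text{NC}}/2$ if $\sigma=-1$.
\newline

\textit{Real thermal ensembles---}A single real stationary geometry cannot be thermal in the sense of \cite{Bunster}, as anticipated in \cite{AFHR1}. Its holonomy along an imaginary period $\beta$ of a real vector $\xi$ is $e^{-i\lambda}$, with $\lambda=\beta\,\xi^\mu\cA_\mu$. In the adjoint representation of each copy the eigenvalues are $1$ and $e^{\pm\beta\vartheta(\xi)}$, so a central holonomy requires $\vartheta^\pm(\xi)=0$. Then $\text{ad}\,\lambda$ is nilpotent and must vanish. This gives $\tau(\xi)=e(\xi)=0$, and hence $\xi=0$ in a non-degenerate geometry.

The energy bound provides a different route, namely counting the interiors that share one exterior. Consider the solutions \eqref{eq:moving} with $N=n+1$ labeled centers of fixed masses, with $\sigma\nu_j>0$, $|\nu|<1$ and $q_j^\pm=0$. They all have $\cS=0$ and $\cM=kp^2/2$.

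To obtain the measure, map the slices to a fixed punctured plane with fixed $\vartheta^\pm$, and use the gauge of \eqref{eq:h}. Only $z^\pm$ then contribute to the Chern-Simons symplectic form,
\begin{equation}
\frac{k}{2\pi}\int\langle\delta_1\cA\wedge\delta_2\cA\rangle=\frac{k\ell}{2\pi}\sum_\pm\pm\im h(\delta_1Z^\pm,\delta_2Z^\pm)\,.
\end{equation}
With $Z^\pm=i\dot Y\pm Y/\ell$, this equals $\frac{k}{\pi}\re[h(\delta_1Y,\delta_2\dot Y)-h(\delta_1\dot Y,\delta_2Y)]$. Together with \eqref{eq:E}, it describes $n$ planar oscillators whose two circular polarizations carry the total actions
\begin{equation}\label{eq:actions}
I_\pm=\frac{k\ell}{4\pi}\,\sigma h(Z^\pm)=\frac{\sigma(\cE\pm\cJ)}{2p}\,.
\end{equation}

Since the periods are only local coordinates, the configuration space is not $\mathbb{C}^n$ with its usual metric. It is a flat cone with squared radius $K=\sigma h(Y)$. The integral over momenta at each point is the same as for free oscillators and depends only on $K$. Gravity therefore modifies the measure in $I_\pm$ only through the solid angle of the cone. We now show that this is $p^n$ times the Euclidean one, as found by Thurston for deficits \cite{Thurston}.

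For $z=e$, the last term in \eqref{eq:q} vanishes at the centers. On a circle of large radius $R$ it subtracts $\pi R^{2p}/p+O(R^{2p-4})$, where we used $\sum_j\nu_j\zeta_j=0$. Hence
\begin{equation}
K=\sigma\lim_{R\to\infty}\int_{|\zeta|<R}\left(|f|^2-|\zeta|^{2\nu}\right)d^2\zeta\,.
\end{equation}
This function scales by $|\mu|^{2p}$ under $\zeta_j\to\mu\zeta_j$. It is continuous even where centers collide, since every partial sum of the $\nu_j$ exceeds $-1$. It is positive as long as two centers remain distinct. Indeed, $\sigma h$ is positive definite for the merged configuration, and its periods cannot vanish, because a dilation, for which $\delta Y=pY$, is not a translation.

The surface $K=1$ is thus a circle bundle over $\mathbb{CP}^{n-1}$, with fibers of length $2\pi p$ and base K\"ahler form $\frac i2\partial\bar\partial\log K$. The difference $\log K-p\log\sum_j|\zeta_j|^2$ is a bounded function on the base. Consequently, the base has $p^{n-1}$ times the Fubini-Study volume \cite{fn:BT}, and the solid angle ratio is $p^n$.

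Setting $\hbar=1$, the number of states is
\begin{equation}
d\Gamma=p^n\,\frac{(I_+I_-)^{n-1}}{[(n-1)!]^2}\,dI_+dI_-\,.
\end{equation}
In terms of the positive energy $E=\sigma\cE$, the partition function $\mathcal{Z}=\int e^{-\beta(E-\Omega\cJ)}d\Gamma$ follows from \eqref{eq:actions},
\begin{equation}\label{eq:Z}
\mathcal{Z}=\left[\sqrt{2\cM/k}\;\beta^2\,(1-\Omega^2)\right]^{-(N-1)}\,,
\end{equation}
for $\beta>0$ and $|\Omega|<1$. No expansion in the gravitational coupling has been made. The microcanonical entropy, defined as the logarithm of $d\Gamma/dE\,d\cJ$, is
\begin{equation}\label{eq:entropy}
S_N=(N-2)\log(\cE^2-\cJ^2)-\frac{N-1}{2}\log\frac{2\cM}{k}\,,
\end{equation}
up to a constant that depends only on $N$. The individual masses have dropped out, so the entropy depends only on $N$ and on the charges of the exterior. For $N\geq3$, the first law $\delta S_N=\beta(\delta E-\Omega\,\delta\cJ-\Phi_{\cM}\delta\cM)$ holds with
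\begin{equation}
\frac1\beta=\frac{E^2-\cJ^2}{2(N-2)E}\,,\quad \Omega=\frac{\cJ}{E}\,,\quad \Phi_{\cM}=\frac{N-1}{2\beta\cM}\,.
\end{equation}
All these quantities are real. The temperature is positive in the interior of the region allowed by the energy bound and vanishes when it is saturated, as happens for the extremal BTZ black hole \cite{BTZ}.
\newline

\textit{Concluding remarks---}The dressed Newton-Cartan geometries of \cite{AFHR1} are both the one-center members and the generic exteriors of a family of exact solutions with any number of centers. Their dressing records the energy and angular momentum of the interior. Under the hypotheses stated above, exteriors that violate \eqref{eq:bounds} have no admissible sources, and so play the role of the negative mass Schwarzschild metric. The $N$-body solution also extends beyond AdS. Its derivation from \eqref{eq:eb} involves $\ell$ only through $1/\ell^2$, so \eqref{eq:Nbody} holds in extended Bargmann gravity for $\ell\to\infty$, and in Galilean de Sitter gravity for $\ell^2\to-\ell^2$.

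Two limitations should be noted. For centers that both spin and move, we have established non-degeneracy only in a neighborhood of the rigidly rotating solutions, which is why the ensemble was restricted to $\cS=0$. In addition, \eqref{eq:entropy} is the classical entropy of a self-gravitating gas without a horizon, and it does not count the Euclidean states of \cite{AFHR1,AFHR2}. It would be interesting to quantize the oscillators on the cone of periods, and to learn how their states fit into representations of the asymptotic symmetry algebra of \cite{AFHR2}.

\begin{thebibliography}{99}
\bibitem{fn:beta}
For $\nu_1,\nu_2>-1$ and $\nu<-1$ no boundary terms arise, and $h(Y)=\int|f|^2d^2\zeta$. With centers at 0 and 1 this is the complex beta integral, equal to $\mathrm{B}(1+\nu_1,1+\nu_2)^2/(\cot\pi\nu_1+\cot\pi\nu_2)$, while $|Y|=\mathrm{B}(1+\nu_1,1+\nu_2)$. All other cases follow, since $h$ depends on the $\nu_j$ only modulo integers and changes sign under $(\vartheta,z)\to(-\vartheta,\bar z)$.
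\end{thebibliography}

\end{document}
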